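\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Orthogonal Chain Decompositions of Hypercubes via Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spink proved that the hypercube $Q_n$ has three almost orthogonal symmetric
chain decompositions, and hence three orthogonal chain decompositions, for all
$n\ge 24$. We give a short proof. The difficulty in the original argument is
that the ``goodness'' condition needed to multiply two hypercubes need not pass
to their product. We show that it does pass to the product once the parts of a
decomposition are allowed to be products of chains. The theorem then follows by
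induction from $Q_5$ and $Q_7$. We also give a self-contained proof of Spink's
general product theorems.
\end{abstract}

\maketitle

\section{Introduction}

The hypercube $Q_n$ is the poset of subsets of $[n]=\{1,\ldots,n\}$. De Bruijn,
van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK} partitioned it into
$\binom{n}{\lfloor n/2\rfloor}$ symmetric chains by repeatedly removing a hook
from a product of two chains. Shearer and Kleitman \cite{SK} found two
partitions into this many chains which are orthogonal, meaning that a chain of
one never shares two elements with a chain of the other. They conjectured that
there are $\lfloor n/2\rfloor+1$ pairwise orthogonal partitions.

Spink \cite{S} obtained three for all large $n$. He wrote down three ``almost
orthogonal'' symmetric chain decompositions of each of $Q_5$ and $Q_7$, and
proved a product theorem which carries such families to higher dimensions.
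D\"aubel, J\"ager, M\"utze and Scheucher \cite{DJMS} later obtained four for
$n\ge60$, and three for all $n\ge5$, by applying Spink's product theorem to
families found by computer. To our knowledge, these are the only proofs
available.

A product of two hypercubes is easy to handle when both families satisfy a
condition on their shortest chains, called goodness \cite[Section 5]{S}. The
resulting family need not be good, so this step cannot be repeated. For this
reason \cite{S} goes on to develop proper and very proper decompositions, and
proves separate theorems for three and four factors by going through the
possible side lengths of a product of chains.

Our proof changes the statement on which we induct. We partition $Q_n$ into
symmetric \emph{boxes}, that is, products of chains, and break the boxes into
chains only at the very end. Breaking up a large square creates a one-element
chain, which obstructs the next multiplication, whereas the unbroken square
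obstructs nothing. For boxes, goodness is inherited by products
(Theorem~\ref{closure}), and so the two-factor step is all we need.

Goodness, the zigzag cut of a rectangle, the outline of the two-factor step and
the family on $Q_5$ all come from \cite{S}. Spink also keeps a rectangle
unbroken temporarily while decomposing a single product of chains
\cite[Lemmas 6.4 and 8.2]{S}. What we add is goodness for box decompositions and
its closure under products. We also replace the three tables for $Q_7$ by a
single one, using a symmetry of order three. No result from the literature is
assumed, and all tables can be checked by hand.

The paper is laid out as follows.
\begin{itemize}
\item Sections 2 and 3 contain the definitions and the statements.
\item Section 4 gives two ways to cut a rectangle, and the families on $Q_5$
and $Q_7$.
\item Section 5 shows that good families are closed under products.
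\item Section 6 deduces the main theorem.
\item Section 7, which the main theorem does not use, treats factors that are
not good.
\end{itemize}

\section{Definitions}

The \emph{rank} of a set is its size. A chain is \emph{saturated} if its ranks
are consecutive, and a \emph{maximal chain} of $Q_n$ is a saturated chain from
$\varnothing$ to $[n]$.

\begin{defn}
Split the ground set so that $Q_n=Q_{n_1}\times\cdots\times Q_{n_s}$, where
$s\ge1$. A \emph{box} is a product $C_1\times\cdots\times C_s$ of nonempty
saturated chains $C_i\subseteq Q_{n_i}$, called its \emph{sides}. Different
boxes may use different splittings, and a saturated chain is a box with one
side. A box is \emph{long} if some side has at least three elements, and
\emph{small} otherwise. A \emph{face} of a small box is a subset obtained by
fixing the coordinate in one side.
\end{defn}

The \emph{center} of a box is the average of its least and greatest ranks, and a
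box in $Q_n$ is \emph{symmetric} if its center is $n/2$. To \emph{cut} a box is
to partition it into boxes with the same center as itself. Centers add under
products. Hence a product of symmetric boxes is symmetric, and we can cut a box
by cutting the product of two of its sides and multiplying each piece by the
other sides.

\begin{defn}
A \emph{box decomposition} of $Q_n$ is a partition into symmetric boxes, one of
which is a maximal chain. A family $\F_1,\ldots,\F_k$ of box decompositions is
\emph{almost orthogonal} if $\{\varnothing,[n]\}$ is the only pair of distinct
elements that shares a box in two of the $\F_j$. It is \emph{good} if, in
addition, one can choose a face $f(X)$ of every small box $X$ of every $\F_j$ so
that all the chosen faces are pairwise disjoint.
\end{defn}

A \emph{symmetric chain decomposition} is a box decomposition consisting of
chains. In this case both notions agree with those of \cite{S}: goodness asks
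for distinct representatives of the chains with at most two elements.

Finally, partitions of $Q_n$ into $\binom{n}{\lfloor n/2\rfloor}$ chains, not
necessarily saturated, are \emph{orthogonal chain decompositions} if no two
distinct elements share a chain in two of the partitions.

\section{Main Results}

The main theorem is the following, in the same range of dimensions as
\cite[Theorem 3.1 and Corollary 10.6]{S}.

\begin{thm}[Spink]\label{main}
Let $n=5a+7b>0$ with integers $a,b\ge0$; this includes every $n\ge24$. Then
$Q_n$ has three almost orthogonal symmetric chain decompositions.
\end{thm}

\begin{cor}\label{orth}
For the same $n$, there are three orthogonal chain decompositions of $Q_n$.
\end{cor}

The induction step works for any number of decompositions.

\begin{thm}\label{closure}
Let $m,n\ge4$. If $Q_m$ and $Q_n$ each have a good family of $k$ box
decompositions, then so does $Q_{m+n}$.
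\end{thm}

Spink's product theorems \cite[Theorems 3.3 and 3.4]{S} also allow some odd
dimensional factors that are not good. The next statement contains both of them.

\begin{thm}\label{general}
Let $k\ge3$. For $1\le i\le r$, let $n_i\ge2$ and let $\F_i^1,\ldots,\F_i^k$ be
an almost orthogonal family of symmetric chain decompositions of $Q_{n_i}$,
which is good if $n_i$ is even. Assume that at least two of the families are
good, or that $r\ge6$. Then the boxes of the $k$ partitions
$\F_1^j\times\cdots\times\F_r^j$ can be cut so as to give $k$ almost orthogonal
symmetric chain decompositions of $Q_{n_1+\cdots+n_r}$.
\end{thm}

\section{Groundwork}

\subsection{Cutting a rectangle}
We identify a product of two saturated chains with an integer rectangle
$[0,p]\times[0,q]$, and describe a chain in it by listing its corners. A cut
\emph{separates} two points if it puts them in different pieces.

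\begin{lem}\label{cuts}
The rectangle $[0,p]\times[0,q]$ has the following cuts.
\begin{enumerate}
\item[(a)] If $q\ge1$ and $c\in\{0,p\}$, the \emph{hook at $c$} separates
$(i,0)$ from $(i,q)$ for every $i\ne c$.
\item[(b)] If $p,q\ge2$, the \emph{zigzag} separates $(i,0)$ from $(i,q)$ for
every $i$, separates $(0,j)$ from $(p,j)$ for every $j$, and separates $(0,q)$
from $(p,0)$. One of its pieces is a chain from $(0,0)$ to $(p,q)$.
\end{enumerate}
If $q\ge4$, then every piece of either cut is long.
\end{lem}

\begin{proof}
The hook at $0$ consists of the chain $(0,0)\to(0,q)\to(p,q)$ and, if $p\ge1$,
the rectangle $[1,p]\times[0,q-1]$. A half-turn gives the hook at $p$. The
zigzag consists of the three pieces below, drawn for $p=5$ and $q=4$.
\[
\begin{aligned}
\mathsf{Z}&:\ (0,0)\to(1,0)\to(1,q-1)\to(p,q-1)\to(p,q),\\
\mathsf{H}&:\ (0,1)\to(0,q)\to(p-1,q),\\
\mathsf{R}&:\ [2,p]\times[0,q-2].
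\end{aligned}
\qquad
{\setlength{\arraycolsep}{2pt}
\begin{array}{cccccc}
\mathsf H&\mathsf H&\mathsf H&\mathsf H&\mathsf H&\mathsf Z\\
\mathsf H&\mathsf Z&\mathsf Z&\mathsf Z&\mathsf Z&\mathsf Z\\
\mathsf H&\mathsf Z&\mathsf R&\mathsf R&\mathsf R&\mathsf R\\
\mathsf H&\mathsf Z&\mathsf R&\mathsf R&\mathsf R&\mathsf R\\
\mathsf Z&\mathsf Z&\mathsf R&\mathsf R&\mathsf R&\mathsf R
\end{array}}
\]
Every piece has center $(p+q)/2$ and has a side with at least $q-1$ elements.
The separation properties follow by comparing opposite edges of the rectangle.
\end{proof}

\begin{cor}[\cite{BTK}]\label{chains}
Every box can be cut into chains.
\end{cor}

\begin{proof}
A box which is not a chain has two sides with more than one element. A hook on
these sides cuts it into two smaller boxes, and we induct.
\end{proof}

\subsection{A good family on $Q_5$}
Take the ground set to be $\ZZ_5$, and write $013$ for $\{0,1,3\}$. Ignoring the
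brackets, each row $X$ below is a chain. Write $X_t$ for its translate by
$t\in\ZZ_5$.
\[
\begin{array}{cc|llll}
\F_1&A&0\ [C_0]&01\ [C_1]&012\ [D_2]&0124\ [C_2]\\
    &B&        &03\ [D_0]&023\ [C_3]&\\ \hline
\F_2&C&0\ [E_0]&04\ [G_4]&024\ [E_4]&0234\ [E_2]\\
    &D&        &03\ [E_0]&034\ [G_4]&\\ \hline
\F_3&E&0\ [A_0]&03\ [B_0]&013\ [B_3]&0123\ [A_1]\\
    &G&        &01\ [A_0]&014\ [A_4]&
\end{array}
\]
The two rows of $\F_j$ contain one set from each translation class of nonempty
proper subsets, so their translates partition these subsets into symmetric
chains. The bracket after a set names the chain containing it in the next
decomposition, in the cyclic order $\F_1,\F_2,\F_3$. No bracket is repeated
within a row. By translation, chains of different decompositions therefore share
at most one set.

Translating the brackets shows that $A_0$ misses $C_4$, that $C_4$ misses $E_2$,
and that $E_2$ misses $A_0$. Adding $\varnothing$ and $\ZZ_5$ to these three
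chains gives an almost orthogonal family. It is good: represent $B_t,D_t,G_t$ by
the translates by $t$ of $023$, $034$, $01$, which lie in three different
translation classes.

\subsection{A good family on $Q_7$}
We use the same notation for chains over $\ZZ_7$.
\[
\begin{array}{c|llllll}
A&0\ [A_0]&01\ [B_0]&012\ [C_4]&0123\ [D_6]&01234\ [C_1]&012345\ [A_6]\\
B&        &02\ [C_4]&023\ [B_4]&0236\ [A_4]&02356\ [A_3]&\\
C&        &03\ [A_6]&035\ [E_6]&0356\ [C_0]&01356\ [B_0]&\\
D&        &         &013\ [D_6]&0135\ [B_0]&&\\
E&        &         &014\ [A_0]&0124\ [E_0]&&
\end{array}
\]
No two of these $18$ sets are translates of each other, as their cyclic
sequences of gaps differ. So the translates of the rows partition the $126$
nonempty proper subsets. Add $\varnothing$ and $\ZZ_7$ to $A_2$, and call the
resulting symmetric chain decomposition $\F$. Our family is $\F,2\F,4\F$.
Multiplication by $2$ permutes its members cyclically, so it suffices to compare
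$2\F$ with $\F$.

This time the bracket after a set $x$ names the chain of $\F$ containing $2x$.
Again no bracket is repeated within a row. Moreover, the only translates of $A$
met by $2A_2=2A+4$ are $A_4$ and $A_3$, so $2A_2$ misses $A_2$. Thus the family
is almost orthogonal.

Represent $D_t$ and $E_t$ by the translates by $t$ of $0135$ and $014$, and let
$W$ be the set of these representatives. The brackets show that the members of
$2W$ lie on translates of $B$ and $A$, so $W\cap2W=\varnothing$. Hence $W,2W,4W$
are pairwise disjoint, and the family is good.

\section{Products of Two Hypercubes}

\begin{proof}[Proof of Theorem \ref{closure}]
Let $\F_1,\ldots,\F_k$ and $\G_1,\ldots,\G_k$ be good families on $Q_m$ and
$Q_n$. To form the $j$th decomposition of $Q_m\times Q_n$, treat each product
$X\times Y$ with $X\in\F_j$ and $Y\in\G_j$ as follows.
\begin{itemize}
\item If neither $X$ nor $Y$ is a maximal chain, leave $X\times Y$ uncut.
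\item If $Y$ is a maximal chain and $X$ is long, take a side $C$ of $X$ with at
least three elements, and apply the zigzag to $C\times Y$.
\item If $Y$ is a maximal chain and $X$ is small, then $f(X)$ is given by fixing
an element $c$ of a side $C$ of $X$. Apply the hook at $c$ to $C\times Y$.
\end{itemize}
If $X$ is a maximal chain and $Y$ is not, exchange their roles. All the
resulting boxes are symmetric, and the zigzag on the two maximal chains supplies
a maximal chain of $Q_{m+n}$. So we have $k$ box decompositions.

\emph{Almost orthogonality.} Suppose that distinct points $(x,y)$ and $(x',y')$
share a box in two of the new decompositions. Then $x,x'$ share a box in two of
the $\F_j$, so $x=x'$ or $\{x,x'\}=\{\varnothing,[m]\}$. Likewise $y=y'$ or
$\{y,y'\}=\{\varnothing,[n]\}$.

If $x=x'$, the points are $(x,\varnothing)$ and $(x,[n])$. By Lemma~\ref{cuts},
the $j$th decomposition separates them unless $x$ lies in a chosen face of
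$\F_j$. By goodness this happens for at most one $j$, a contradiction. The case
$y=y'$ is symmetric. So the points are opposite corners of the product of the
two maximal chains. The zigzag separates $(\varnothing,[n])$ from
$([m],\varnothing)$, so they are the least and greatest elements of $Q_{m+n}$.

\emph{Goodness.} Since $m,n\ge4$, all pieces of the cuts we made are long. Every
small box is therefore an uncut product $X\times Y$ of two small boxes. Give it
the face $f(X)\times Y$. Two such faces from the same decomposition lie in
different boxes, and two from different decompositions are disjoint because the
faces $f(X)$ are.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{orth}}

\begin{proof}[Proof of Theorem \ref{main}]
Starting from Subsections 4.2 and 4.3, repeated use of Theorem~\ref{closure}
gives a good family of three box decompositions of $Q_{5a+7b}$. Cut every box
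into chains by Corollary~\ref{chains}. These chains are symmetric, and refining
the partitions preserves almost orthogonality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orth}]
We move the empty set, as in \cite{SK,S}. Take $\F_1,\F_2,\F_3$ from
Theorem~\ref{main}, and let $M$ be the maximal chain of $\F_1$. Each $\F_j$ has
$\binom{n}{\lfloor n/2\rfloor}-\binom{n}{\lfloor n/2\rfloor-1}$ small chains.
This is the $\lceil n/2\rceil$th Catalan number, so it is at least $5$. These
chains lie in the middle one or two ranks, so any chain meets at most two of
them. We can therefore choose small chains $B_2\in\F_2$ and then $B_3\in\F_3$
with $M,B_2,B_3$ pairwise disjoint. In $\F_2$ and $\F_3$, move $\varnothing$
onto $B_2$ and $B_3$. Now no pair containing $\varnothing$ shares a chain twice,
and all other pairs are unaffected.
\end{proof}

\section{Proof of Theorem \ref{general}}

Every $n_i$ is at least $4$. Indeed, almost orthogonal decompositions share no
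cover relation, and a symmetric chain decomposition uses $2$ of the $4$ cover
relations of $Q_2$, or $5$ of the $12$ of $Q_3$.

In a product of some of the $Q_{n_i}$, call distinct points $x,y$ \emph{linked}
if for each $i$ either $x_i=y_i$ or $\{x_i,y_i\}=\{\varnothing,[n_i]\}$. Only
linked pairs can share a box in two of the partitions $\prod_i\F_i^j$. Call a
box \emph{free} if it contains no linked pair; products of free boxes are free.
A \emph{spine} is a maximal chain of such a product whose only linked pair
consists of its two ends. These notions correspond to the very proper and proper
chains of \cite{S}. Whenever we multiply boxes below, they lie in disjoint sets
of factors.

\begin{lem}[cf.\ {\cite[Lemmas 8.2 and 8.3]{S}}]\label{spine}
Let $Z$ be a spine.
\begin{enumerate}
\item[(a)] If $X$ is a free long box, then $X\times Z$ can be cut into free long
boxes.
\item[(b)] If $X$ is a spine, then $X\times Z$ can be cut into a spine and two
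free long boxes.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the zigzag to $C\times Z$, where $C$ is a side of $X$ with at least three
elements. By Lemma~\ref{cuts} the pieces are long and every linked pair is
separated, except for the least and greatest points in case (b).
\end{proof}

Part (a) of the next lemma, with its cut, is \cite[Lemma 6.5]{S}. Part (b) is
due to David, Spink and Tiba \cite{DST}; we give a direct construction.

\begin{lem}\label{extra}
Let $Z,Z'$ be spines and let $I_1,\ldots,I_5$ be free saturated chains with two
elements. Then (a) $I_1\times Z'\times Z$ and
(b) $I_1\times\cdots\times I_5\times Z$ can be cut into free boxes.
\end{lem}

\begin{proof}
(a) The hook at $0$ cuts $I_1\times Z'$ into a free long box, to which
Lemma~\ref{spine}(a) applies, and a chain $H$ whose only linked pair consists of
its first and penultimate elements. Write $Z\times H=[0,p]\times[0,q]$, where
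$p,q\ge4$, and cut it into $[3,p]\times[0,q-3]$ and the chains
\begin{gather*}
(0,2)\to(0,q)\to(p-2,q),\\
(0,0)\to(0,1)\to(1,1)\to(1,q-1)\to(p-1,q-1)\to(p-1,q)\to(p,q),\\
(1,0)\to(2,0)\to(2,q-2)\to(p,q-2)\to(p,q-1).
\end{gather*}
This separates each $(0,j)$ from $(p,j)$ and each $(i,0)$ from $(i,q-1)$, and it
puts the points of $\{0,p\}\times\{0,q-1\}$ in four different pieces. So every
piece is free.

(b) Identify $I_1\times\cdots\times I_5$ with the subsets of $\ZZ_5$. The sets
\[
a=0,\quad b=01,\quad d=013,\qquad c=02,\quad e=012,\quad f=0123
\]
form a symmetric $3\times2$ box whose five translates partition the nonempty
proper subsets. Apply Lemma~\ref{spine}(a) to the other four translates. What
remains is $\{o,a,b,c,d,e,f,u\}\times Z$, where $o=\varnothing$ and $u=\ZZ_5$.
Write $Z=[0,q]$ with $q\ge4$, and $x_t$ for $(x,t)$. Take the chains
\[
\begin{array}{l@{\qquad}l}
o_0\to a_0\to c_0\to e_0\to e_{q-2}\to f_{q-2}\to u_{q-2}\to u_q,
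 & d_0\to d_1\to f_1\to f_{q-3}\to u_{q-3},\\
o_1\to o_4\to a_4\to a_q\to c_q\to e_q\to f_q,
 & c_1\to c_{q-1}\to e_{q-1},\\
a_1\to a_3\to b_3\to b_q\to d_q,
 & f_0\to u_0\to u_{q-4},\\
b_0\to b_2\to d_2\to d_{q-1}\to f_{q-1},
 & o_5\to o_q\quad(\text{omitted if }q=4).
\end{array}
\]
For each letter $x$, the subscripts $0,\ldots,q$ are covered once each, and
$x_0,x_q$ lie on different chains. Giving $x_t$ the rank $|x|+t$, the end ranks
of each chain sum to $q+5$. So the chains are free and have the required center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In each good family, fix distinct representatives of the small chains. Consider
a box $A_1\times\cdots\times A_r$ with $A_i\in\F_i^j$. Let $S$ be the set of $i$
for which $A_i$ is maximal, and let $T$ be the free box $\prod_{i\notin S}A_i$.
If $S$ is empty, leave the box uncut. If $T$ is long, repeated use of
Lemma~\ref{spine}(a) cuts the box into free boxes.

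Otherwise, multiply the maximal sides together one at a time. Lemma~\ref{spine}
cuts their product into free boxes and one spine $Z$, so only $Z\times T$ is not
yet free. If $S=[r]$, keep $Z$. If $S\ne[r]$, proceed as follows.
\begin{itemize}
\item If some factor outside $S$ is good, let $i$ be the first such factor, and
apply to $A_i\times Z$ the hook at the representative of $A_i$.
\item If not, all factors outside $S$ have odd dimension, so all sides of $T$
have two elements. When $|S|\ge2$, omit the last use of Lemma~\ref{spine}(b),
which leaves two spines in place of $Z$, and apply Lemma~\ref{extra}(a). When
$|S|=1$, at most one factor is good, so $r\ge6$ and Lemma~\ref{extra}(b)
applies. Either way all pieces are free.
\end{itemize}

Suppose that distinct points $x,y$ still share a box for two values of $j$. They
are linked, so for both values they have the form $(\min Z,t),(\max Z,t)$. Hence
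$S=\{i:x_i\ne y_i\}$ is the same for both. If $S\ne[r]$, then both boxes come
from hooks using the same factor $i$, and $x_i$ is a representative in two
decompositions of $Q_{n_i}$, which is impossible. So $S=[r]$, and $x,y$ are the
least and greatest elements of the product. Corollary~\ref{chains} completes the
proof.
\end{proof}

\end{document}
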